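\documentclass[11pt]{article}

\usepackage{mathtools, amssymb, amsthm}
\usepackage{mathpazo}
\usepackage{enumitem}
\setlist[enumerate]{noitemsep, label=(\alph*)}
\setlist[itemize]{noitemsep}
\usepackage[left=1in, right=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem*{notation*}{Notation}

\newcommand{\K}{\mathrm{K}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\nv}{^{-1}}
\DeclareMathOperator*{\colim}{colim}

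\title{The class equation and the K-theory of modular group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $k$ be a finite field of characteristic $p$, and let $G$ be a finite group with no element of order $pq$ for any prime $q\neq p$. Vogeli proved that each higher $p$-adic K-group of $kG$ is the colimit of the corresponding groups for the $p$-subgroups of $G$. We give a short proof. The conjugation representation of $G$ has the composition factors of a projective module, and therefore annihilates these K-groups. The class equation then writes every K-theory class explicitly as a sum of classes induced from centralizers, and the double coset formula finishes the argument. We use no characters, no prior induction theorem, and no equivariant homotopy theory.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

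\section{Introduction and main results}

The higher K-groups of a group algebra $kG$ over a finite field of characteristic $p$ have two very different parts. The part prime to $p$ is determined by the simple modules and Quillen's calculation for finite fields \cite{Quillen:finite}. The $p$-part is much harder. Trace methods have computed it for cyclic $p$-groups \cite{HM} and, recently, for elementary abelian $p$-groups \cite{Moselle}.

To carry such calculations over to other groups, one needs an induction theorem. Vogeli \cite{Vogeli} proved one by constructing a spectral Green functor from stable module categories. The purpose of this paper is to deduce his theorem from the class equation.

\begin{notation*}
We fix a finite group $G$ and a finite field $k$ of characteristic $p$. Let $S\leq G$ be a Sylow $p$-subgroup, and put $N=N_G(S)$ and $W=N/S$. Let $\cO_p(G)$ be the category of orbits $G/P$, with $P$ a $p$-subgroup, and $G$-maps between them. Following \cite{Vogeli}, we call
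\begin{itemize}
    \item $G$ \emph{$p$-isolated} when none of its elements has order $pq$ with $q\neq p$ prime, and
    \item $S$ \emph{trivial intersection} when $S\cap gSg\nv\neq e$ forces $g\in N$.
\end{itemize}
\end{notation*}

\begin{maintheorem}[{Vogeli \cite[Theorem 1]{Vogeli}}] \label{thm:main}
Let $G$ be $p$-isolated and let $n>0$.
\begin{enumerate}
    \item Induction defines an isomorphism
    \[
        \colim_{G/P\in\cO_p(G)} \K_n(kP;\bbZ_p) \xrightarrow{\ \cong\ } \K_n(kG;\bbZ_p).
    \]
    \item If $S$ is also trivial intersection, then induction defines an isomorphism from the $W$-coinvariants,
    \[
        \K_n(kS;\bbZ_p)/W \xrightarrow{\ \cong\ } \K_n(kG;\bbZ_p).
    \]
\end{enumerate}
\end{maintheorem}

\subsection{Overview of key ideas}

\subsubsection{The conjugation representation}

Representations of $G$ act on $\K_n(kG;\bbZ_p)$ by tensor product, and the action depends only on their composition factors. For $n>0$, projective representations act by zero. Let $kG^\ad$ denote $kG$ with the conjugation action. A small change to this action makes it projective without changing its composition factors, so $kG^\ad$ acts by zero as well. Splitting $kG^\ad$ into conjugacy classes gives the following formula, which needs no hypothesis on $G$.

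\begin{maintheorem} \label{thm:class}
Let $g_1,\dots,g_r$ represent the nonidentity conjugacy classes of $G$, and put $Z_i=C_G(g_i)$. For all $n>0$ and $x\in\K_n(kG;\bbZ_p)$,
\[
    x=-\sum_{i=1}^r \Ind_{Z_i}^G\Res_{Z_i}^G\,x .
\]
\end{maintheorem}

\subsubsection{The proof of Theorem \ref{thm:main}}

If $G$ is $p$-isolated, each $Z_i$ is either a $p$-group or has order prime to $p$. The terms of the second kind vanish, so the map in Theorem \ref{thm:main}(a) is surjective. It is injective for every $G$, by the double coset formula. Part (b) follows from the definition of a colimit.

\subsubsection{Earlier work}

The proof in \cite{Vogeli} builds a multiplicative $G$-spectrum by the methods of Barwick--Glasman--Shah \cite{BGS} and applies the derived induction theory of Mathew--Naumann--Noel \cite{MNN}. Its algebraic input is Brauer's induction theorem over a large field, followed by descent to $k$. Moselle \cite[Appendix A]{Moselle} gives a further account of induction for group algebras, also based on $G$-spectra and on Brauer's theorem and its relatives. We do not recover Vogeli's spectral Green functor or his spectrum-level decomposition, neither of which is needed for Theorem \ref{thm:main}.

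The action of the representation ring on K-groups is classical. It goes back to Swan and Lam \cite{Lam}, and to Dress--Kuku \cite{DK} in higher degrees. Our injectivity argument is the usual transfer argument, a simple case of Dress's induction theory \cite{Dress}. Oliver \cite[Chapters 11--12]{Oliver} used that theory to describe K-groups of $p$-adic group rings through $p$-subgroups of centralizers. The classical route also starts from an induction theorem for elementary or hyperelementary subgroups. Here the class equation takes the place of that theorem, and we never enlarge the field.

Over a splitting field, it is a known consequence of the orthogonality relations for Brauer characters that $kG^\ad$ has the composition factors of a projective module. Robinson \cite[\S5]{Robinson} calls the lift of this projective the \emph{truncated conjugation module}, and his Remark 5.1 decomposes its character over centralizers. Radical filtrations were used to relate projective modules to conjugation modules by Alperin--Collins--Sibley \cite{ACS}. Our contribution is to see that this fact yields Theorems \ref{thm:class} and \ref{thm:main} directly. We prove it over $k$ itself, without characters, in Proposition \ref{prop:conj}.

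\section{K-theory as a module over the representation ring} \label{sec:K}

This section sets up the standard operations on K-groups that we need. All modules are finite-dimensional, and an unadorned $\otimes$ is taken over $k$. From now on we fix $n>0$ and write
\[
    M(H)=\K_n(kH;\bbZ_p), \qquad H\leq G.
\]

\subsection{Input from K-theory}

The spectra $\K(kH)$ and $\G(kH)$ are the K-theory of the exact categories $\proj(kH)$ of projective modules and $\rep(kH)$ of all modules. Coefficients in $\bbZ_p$ indicate homotopy groups of the $p$-completion, so integers prime to $p$ act invertibly on $M(H)$. Isomorphic exact functors induce the same map on K-groups. We use three theorems of Quillen.
\begin{itemize}
    \item \emph{Additivity} \cite[\S3]{Quillen:higher}. If $0\to F'\to F\to F''\to 0$ is an exact sequence of exact functors between exact categories, then $F_*=F'_*+F''_*$.
    \item \emph{D\'evissage} \cite[\S5]{Quillen:higher}. If $A$ is a finite-dimensional algebra with radical $J$, then $\G(A)\simeq\K(A/J)$.
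    \item \emph{Finite fields} \cite[Theorem 8]{Quillen:finite}. If $F$ is a finite field of characteristic $p$ and $i>0$, then $\K_i(F)$ is finite of order prime to $p$.
\end{itemize}
Additivity holds up to homotopy for maps of spectra, so it also holds with coefficients in $\bbZ_p$.

\begin{lemma} \label{lem:vanish}
For every $H\leq G$ we have $\G_n(kH;\bbZ_p)=0$. If $p\nmid |H|$, then $M(H)=0$.
\end{lemma}

\begin{proof}
The semisimple quotient of $kH$ is a product of matrix algebras over finite fields of characteristic $p$. By d\'evissage and Morita invariance, $\G_0(kH)$ is free abelian and $\G_i(kH)$ is finite of order prime to $p$ for $i>0$. This gives the first claim. If $p\nmid|H|$, then $\proj(kH)=\rep(kH)$ by Maschke's theorem.
\end{proof}

\subsection{Functoriality}

Let $H,H'\leq G$ and suppose $gHg\nv\leq H'$. The span $k[H'g]$ of the coset $H'g$ is a $(kH',kH)$-bimodule. Tensoring with it is extension of scalars along $h\mapsto ghg\nv$, and induces a map
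\[
    c_g\colon M(H)\to M(H').
\]
This map depends only on the coset $H'g$, and $c_{g'}c_g=c_{g'g}$. Every $G$-map $G/H\to G/H'$ has the form $aH\mapsto ag\nv H'$ for a unique such coset. Hence the maps $c_g$ make $G/H\mapsto M(H)$ a functor on the orbit category, and this is the functor in Theorem \ref{thm:main}. In particular, $W$ acts on $M(S)$.

For $H\leq H'$, the map $c_e$ is induction $\Ind_H^{H'}$, and restriction of modules gives $\Res_H^{H'}\colon M(H')\to M(H)$. Given $P\leq G$, put $P_g=P\cap g\nv Sg$. As a $(kS,kP)$-bimodule, $kG$ is the direct sum over double cosets of the bimodules $k[SgP]\cong k[Sg]\otimes_{kP_g}kP$. This gives the double coset formula
\begin{equation} \label{eqn:mackey}
    \Res_S^G\Ind_P^G=\sum_{SgP\in S\backslash G/P} c_g\,\Res^P_{P_g},
    \qquad\text{where } c_g\colon M(P_g)\to M(S).
\end{equation}

\subsection{Tensor products}

Let $H\leq H'$ and let $V$ be a $kH'$-module. With the diagonal action on the right-hand side, there is a natural isomorphism
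\begin{equation} \label{eqn:tensor}
    \Ind_H^{H'}\Res_H^{H'}V\cong k[H'/H]\otimes V, \qquad a\otimes v\mapsto aH\otimes av.
\end{equation}
Taking $H=e$ shows that $kH'\otimes V$ is free. Consequently a tensor product of two modules is projective whenever one of the factors is.

Each $kH$-module $V$ therefore defines an exact endofunctor $V\otimes-$ of $\proj(kH)$. By additivity, the induced endomorphism of $M(H)$ depends only on the class $[V]\in\G_0(kH)$, and is additive in this class. We write it as $x\mapsto[V]\cdot x$. The trivial module $k$ acts as the identity.

\begin{lemma} \label{lem:action}
Let $H\leq H'\leq G$ and $x\in M(H')$.
\begin{enumerate}
    \item We have $[k[H'/H]]\cdot x=\Ind_H^{H'}\Res_H^{H'}x$.
    \item If $H'$ is a $p$-group, then $\Ind_H^{H'}\Res_H^{H'}x=[H':H]\,x$.
    \item If $Q$ is a projective $kH'$-module, then $[Q]\cdot x=0$.
\end{enumerate}
\end{lemma}

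\begin{proof}
Part (a) follows from \eqref{eqn:tensor}. The only simple module of a $p$-group is $k$, so in (b) we have $[k[H'/H]]=[H':H]\,[k]$, and (a) applies. In (c), the functor $Q\otimes-$ is a composite of exact functors
\[
    \proj(kH')\hookrightarrow\rep(kH')\xrightarrow{\ Q\otimes-\ }\proj(kH').
\]
The induced map thus factors through $\G_n(kH';\bbZ_p)$, which is zero by Lemma \ref{lem:vanish}.
\end{proof}

\section{Induction theorems} \label{sec:ind}

We prove Theorem \ref{thm:class} in \S\ref{ssec:conj} and deduce Theorem \ref{thm:main} in \S\ref{ssec:proof}.

\subsection{Induction from centralizers} \label{ssec:conj}

We recall two textbook facts about a finite-dimensional algebra $A$ with radical $J$ over a perfect field. First, Wedderburn's principal theorem provides a unital subalgebra $B$ with $A=B\oplus J$ \cite[\S11.6]{Pierce}. Second, the semisimple algebra $B$ is separable, which means that the multiplication $B\otimes B\to B$ has a section as a map of $(B,B)$-bimodules \cite[\S\S10.2, 10.7]{Pierce}.

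\begin{proposition} \label{prop:conj}
There is a projective $kG$-module $Q$ with $[Q]=[kG^\ad]$ in $\G_0(kG)$.
\end{proposition}

\begin{proof}
Write $A=kG=B\oplus J$ as above. The projection $\pi\colon A\to B$ is an algebra homomorphism with $\pi(a)\equiv a \pmod J$. Let $Q$ be the vector space $A$ with the $G$-action
\[
    g*a=g\,a\,\pi(g\nv).
\]
Each ideal $J^i$ is a submodule of both $Q$ and $kG^\ad$. For $a\in J^i$ we have
\[
    g*a-gag\nv=ga\bigl(\pi(g\nv)-g\nv\bigr)\in J^{i+1},
\]
so the two actions agree on $J^i/J^{i+1}$. Since $J$ is nilpotent, $[Q]=[kG^\ad]$.

Applying $A\otimes_B-$ to a bimodule section of $B\otimes B\to B$ shows that $A$ is a direct summand of $A\otimes B$ as an $(A,B)$-bimodule. Let $g$ act on both bimodules by multiplying by $g$ on the left and by $\pi(g\nv)$ on the right. This exhibits $Q$ as a direct summand of the diagonal module $kG\otimes B$, where $g$ acts on $B$ by $b\mapsto b\,\pi(g\nv)$. That module is free by \eqref{eqn:tensor}, so $Q$ is projective.
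\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
The partition of $G$ into conjugacy classes gives
\begin{equation} \label{eqn:class}
    kG^\ad\cong k\oplus\bigoplus_{i=1}^r k[G/Z_i].
\end{equation}
The left side acts on $x$ by zero, by Proposition \ref{prop:conj} and Lemma \ref{lem:action}(c). The right side sends $x$ to $x+\sum_i\Ind_{Z_i}^G\Res_{Z_i}^Gx$, by Lemma \ref{lem:action}(a).
\end{proof}

\subsection{Induction from \texorpdfstring{$p$}{p}-subgroups} \label{ssec:proof}

The hypothesis on $G$ enters only through the following familiar observation (compare \cite[\S4.1]{Vogeli}).

\begin{lemma} \label{lem:cent}
If $G$ is $p$-isolated and $g\neq e$, then $C_G(g)$ is a $p$-group or has order prime to $p$.
\end{lemma}

\begin{proof}
Otherwise, by Cauchy's theorem, $C_G(g)$ contains an element $u$ of order $p$ and an element $v$ of prime order $q\neq p$. Choose a power $z$ of $g$ of prime order $\ell$. It commutes with $u$ and $v$. If $\ell=p$ then $zv$ has order $pq$, and if $\ell\neq p$ then $zu$ has order $p\ell$. Both cases contradict the hypothesis.
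\end{proof}

Let $L=\colim_{G/P\in\cO_p(G)}M(P)$, with structure maps $j_P\colon M(P)\to L$. Thus $j_{P'}c_g=j_P$ whenever $gPg\nv\leq P'$. Let $\alpha\colon L\to M(G)$ be the map determined by $\alpha j_P=\Ind_P^G$.

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Let $x\in M(G)$, and consider the sum in Theorem \ref{thm:class}. By Lemmas \ref{lem:cent} and \ref{lem:vanish}, each term is either induced from a $p$-subgroup or zero. So $\alpha$ is surjective.

For injectivity, put $\beta=j_S\Res_S^G\colon M(G)\to L$, and let $P$ be a $p$-subgroup. In the notation of \eqref{eqn:mackey}, we have $j_Sc_g=j_{P_g}=j_P\Ind_{P_g}^P$. Together with Lemma \ref{lem:action}(b), this gives
\[
    \beta\alpha j_P
    =\sum_{SgP} j_Sc_g\Res^P_{P_g}
    =\sum_{SgP} j_P\Ind_{P_g}^P\Res^P_{P_g}
    =\sum_{SgP}[P:P_g]\,j_P
    =[G:S]\,j_P,
\]
where the last step uses $|SgP|=|S|\,[P:P_g]$. Hence $\beta\alpha$ is multiplication by $[G:S]$. This integer acts invertibly on every $M(P)$, and therefore on $L$. So $\alpha$ is injective.
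\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
The map $j_S$ factors through a map $\bar\jmath\colon M(S)/W\to L$. By part (a), it suffices to invert $\bar\jmath$. For each $p$-subgroup $P$, choose $g$ with $gPg\nv\leq S$, and let $\varphi_P$ be the composite
\[
    M(P)\xrightarrow{\ c_g\ }M(S)\longrightarrow M(S)/W.
\]
This does not depend on $g$. Indeed, if $P=e$ then $M(P)=0$ by Lemma \ref{lem:vanish}. If $P\neq e$ and $g'=wg$ is another choice, then $S\cap wSw\nv$ contains the nontrivial group $g'P(g')\nv$. Hence $w\in N$, and $c_{g'}=c_wc_g$ agrees with $c_g$ in the coinvariants.

It follows that $\varphi_{P'}c_h=\varphi_P$ whenever $hPh\nv\leq P'$, so the maps $\varphi_P$ define $\varphi\colon L\to M(S)/W$. The composite $\varphi\bar\jmath$ is the identity because $\varphi_S$ is the quotient map. The composite $\bar\jmath\varphi$ is the identity because $\bar\jmath\varphi j_P=j_Sc_g=j_P$ for every $P$.
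\end{proof}

\begin{remark}
Theorems \ref{thm:main} and \ref{thm:class} hold for every perfect field $k$ of characteristic $p$. (For Theorem \ref{thm:main} and perfect splitting fields, this is noted in \cite[\S3.2]{Vogeli}.) Only Lemma \ref{lem:vanish} needs a new justification. The semisimple quotient of $kH$ is obtained from that of $\bbF_pH$ by extension of scalars, so it is a product of matrix algebras over perfect fields. The positive-degree K-groups of a perfect field of characteristic $p$ are uniquely $p$-divisible \cite{Hiller,Kratzer}, and the lemma follows as before.
\end{remark}

\begin{remark}
The same argument gives an explicit form of \cite[Theorem 3]{Vogeli}, which says that for $p$-isolated $G$ the cokernel of the Cartan map $\K_0(kG)\to\G_0(kG)$ is generated by induction from $p$-subgroups. Here $k$ may be any field of characteristic $p$, since Proposition \ref{prop:conj} extends from $\bbF_p$ to $k$. Tensor \eqref{eqn:class} with a module $V$, and note that $k[G/Z_i]$ is projective when $p\nmid|Z_i|$. In the cokernel we obtain
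\[
    [V]=-\sum_{Z_i\text{ a $p$-group}}\bigl[\Ind_{Z_i}^G\Res_{Z_i}^GV\bigr].
\]
\end{remark}

\section{Examples}

We end with one instance of the explicit formula and one group to which Theorem \ref{thm:main} does not extend. Applications of Theorem \ref{thm:main} to calculations can be found in \cite[\S4]{Vogeli}.

\begin{example}
Take $G=\Sigma_4$ and $p=2$. The nonidentity classes have centralizers $E=\langle(1\,2),(3\,4)\rangle$, a Sylow $2$-subgroup $S$, a cyclic group $C_4$, and a cyclic group $C_3$. The last contributes nothing, so every $x\in\K_n(k\Sigma_4;\bbZ_2)$ satisfies
\[
    x=-\Ind_E^G\Res_E^Gx-\Ind_S^G\Res_S^Gx-\Ind_{C_4}^G\Res_{C_4}^Gx.
\]
\end{example}

\begin{example}
Take $G=C_p\times C_q$ with $q\neq p$ prime, and $n=1$. For abelian $H$, the group $M(H)$ is the $p$-part $1+J(kH)$ of the units of $kH$. Thus $M(G)$ has order $|k|^{q(p-1)}$, while $L$ is a quotient of $M(C_p)$, which has order $|k|^{p-1}$. So $\alpha$ is not surjective, and the $p$-isolation hypothesis cannot be dropped.
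\end{example}

\end{document}
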